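\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{assum}{Assumption}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\br}{\mathbf r}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}

\title{Metric nets and the cost of finding a path\\ in a random planar map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much of a random planar map must be read in order to find a path between two vertices. For a uniform planar map with $N$ edges and arbitrary prescribed even vertex degrees, all at least $4$, we give an algorithm which finds a shortest path after $O(N^{3/4})$ adjacency queries on average. When the squared degrees sum to $O(N)$, we prove that an algorithm making $o(N^{3/4})$ queries finds no path at all, with high probability. The exponent is that of the metric net. For uniform quadrangulations, we also show that $N^{3/4}$ is the threshold at which the scaling limit becomes visible: this order of queries is enough to reconstruct the Brownian sphere to any fixed precision, while the answers to $o(N^{3/4})$ queries are asymptotically independent of it. The proofs rest on an exact description of one peeling step in a finite map with arbitrary degrees.
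\end{abstract}

\section{Introduction}

Take $n$ labelled vertices, and give vertex $i$ an even number $2k_i$ of labelled half-edges arranged in a cyclic order. A perfect matching of the half-edges defines a graph drawn on an oriented surface. Let $G$ be given by a matching chosen uniformly among those for which this surface is a sphere. This is the planar version of the configuration model. When $k_i=2$ for all $i$, it is the dual of a uniform quadrangulation with $n$ faces.

Suppose now that the degrees are known but the matching is hidden. A \emph{query} names a half-edge and returns its partner. Queries are chosen adaptively and may be made anywhere in the map. How many of them are needed to find a path between two given vertices? Does a shortest path cost more than an arbitrary one? And when does the large-scale shape of the map start to appear?

Without planarity, for instance in a random regular graph, one grows a ball around each endpoint. The two balls meet after about $\sqrt n$ queries, and this is essentially optimal, see Borassi \& Natale \cite{BN} and Alon, Gr{\o}nlund, J{\o}rgensen \& Larsen \cite{AGJL}. This method gains nothing in a random quadrangulation. By the convergence to the Brownian sphere, due to Le Gall \cite{LG13} and Miermont \cite{Mi}, the two balls meet only after covering a positive fraction of the map.

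Most of a ball, however, lies in pockets which have already been cut off from the target. In the Brownian sphere, what remains after removing these pockets at every radius is the \emph{metric net} of Miller \& Sheffield \cite{MS}. Le Gall \cite{LG18} described it by subordination of the Brownian snake and showed that it has dimension $3$, against $4$ for the whole space. With a view to the metric net of quadrangulations, Aurillard \& Mourichoux \cite{AM} recently developed subordination for discrete snakes. They proved in particular that, in the finite variance case, a snake of size $n$ has on average of order $n^{3/4}$ records. We show here that the metric net has an algorithmic meaning: its size is the query complexity of the geometry of the map. The following conventions hold throughout.

\begin{itemize}
\item The integers $k_1,\dots,k_n$ are at least $2$, and $N=k_1+\dots+k_n$ is the number of edges. Vertices of degree $2$ are excluded because they may turn $G$ into a long cycle.
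\item $x$ and $y$ are two fixed distinct vertices.
\item An algorithm receives $(k_i)$, $x$ and $y$, and only its queries are counted. A path is output as a list of pairs of matched half-edges.
\end{itemize}

Our upper bounds need nothing more. The lower bounds use the next assumption, which holds for bounded degrees.

\begin{assum}\label{assum:K}
We have $\sum_i k_i^2\le KN$ for some constant $K$.
\end{assum}

\subsection{The size of the metric net}

Explore $G$ from $x$, one edge at a time. The revealed edges form a connected submap, and as long as $y$ is undiscovered it lies in one of the faces of this submap. Among the half-edges pointing into that face, query one whose vertex is closest to $x$, with a fixed rule for ties. Stop when $y$ is reached. We denote by $\cN(x,y)$ the set of revealed edges and call it the \emph{metric net} from $x$ to $y$. We will check that it contains a shortest path.

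\begin{theorem}\label{thm:net}
There is an absolute constant $C$ such that, for every degree sequence,
\[
\E[\#\cN(x,y)]\le C N^{3/4}.
\]
Under Assumption~\ref{assum:K}, there is $C_K$ depending only on $K$ such that, for all $\varepsilon\in(0,1]$,
\[
\P\bigl(\#\cN(x,y)\le \varepsilon N^{3/4}\bigr)\le C_K\bigl(\varepsilon^{1/3}+N^{-1}\bigr).
\]
\end{theorem}

This exploration is a peeling by layers, as in Angel \cite{An} and Budd \& Curien \cite{BuC}. For the classical models the exponent is the expected one. Indeed, Curien \& Le Gall \cite{CLG} proved that in the uniform infinite triangulation, a hull of radius $r$, whose volume is of order $r^4$, is peeled in about $r^3$ steps. The point of Theorem~\ref{thm:net} is that it holds at fixed size and uniformly over degree sequences.

\subsection{Query complexity of paths}

The construction of $\cN(x,y)$ is not an algorithm in our sense. Each time a revealed edge closes a cycle, it has to be told on which side $y$ lies, and no query provides this information. Our main result says that this guidance can be bought at the price of a constant factor, and that no other strategy is cheaper.

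\begin{theorem}\label{thm:paths}
\begin{enumerate}[(i)]
\item There are an absolute constant $C$ and a deterministic algorithm which, for every degree sequence, always outputs a shortest path from $x$ to $y$ and makes at most $CN^{3/4}$ queries on average.
\item Under Assumption~\ref{assum:K}, for $\varepsilon\in(0,1]$, any algorithm making at most $\varepsilon N^{3/4}$ queries, even a randomized one, outputs a path from $x$ to $y$ with probability at most $C_K(\varepsilon^{1/3}+N^{-1})$.
\end{enumerate}
\end{theorem}

Under Assumption~\ref{assum:K}, finding a shortest path and finding any path therefore have the same complexity $\Theta(N^{3/4})$. The algorithm has two phases.

\begin{itemize}
\item Run two explorations, from $x$ and from $y$. Each of them always queries in the face of its own submap which has the most pending half-edges. Stop when they meet, which gives some path $\gamma$ from $x$ to $y$.
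\item Construct $\cN(x,y)$, using $\gamma$ to locate $y$ whenever a cycle is closed.
\end{itemize}

The difficulty in (ii) is that an algorithm may start explorations at many places. These collide long before $N^{3/4}$ queries have been made, so they cannot be treated as independent explorations of an infinite map.

\subsection{Queries and the Brownian sphere}

Let $k_i=2$ for all $i$, and let $Q_n$ be the quadrangulation dual to $G$. We regard $Q_n$ as its vertex set equipped with its own graph distance. By \cite{LG13,Mi}, $n^{-1/4}Q_n$ converges in distribution to a multiple $\cS$ of the Brownian sphere, for the Gromov--Hausdorff distance $d_{GH}$.

\begin{theorem}\label{thm:sphere}
\begin{enumerate}[(i)]
\item For every $\delta>0$, there are a constant $C_\delta$ and an algorithm which makes at most $C_\delta n^{3/4}$ queries and outputs a finite metric space $\widehat Q_n$ such that
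\[
\limsup_{n\to\infty}\P\bigl(d_{GH}(\widehat Q_n,Q_n)>\delta n^{1/4}\bigr)\le\delta .
\]
\item Consider algorithms making $o(n^{3/4})$ queries, and let $\mathcal A_n$ be the list of their queries and answers. Then the conditional law of $n^{-1/4}Q_n$ given $\mathcal A_n$ converges in probability to the law of $\cS$.
\end{enumerate}
\end{theorem}

For instance, the diameter of $Q_n$ can be computed within $1\%$, with probability $99\%$, from $O(n^{3/4})$ queries. With $o(n^{3/4})$ queries, one asymptotically does no better than a blind guess.

\begin{rmk}[On the scope of the results]
We use even degrees in an essential way, through Tutte's formula. We also leave open the exact complexity when Assumption~\ref{assum:K} fails, for instance for degrees with $\alpha$-stable tails and $\alpha<2$. In that case we only prove the upper bounds.
\end{rmk}

\subsection{Outline}

Section~\ref{sct:prelim} recalls peeling and the enumeration that we need. Section~\ref{sct:step} contains our main tool, Proposition~\ref{prop:mixture}. It expresses one peeling step in a finite map with arbitrary degrees as an exact mixture of the steps found by Budd \cite{Bu} for infinite maps with a single face degree. The upper bounds of Theorems~\ref{thm:net} and~\ref{thm:paths} are proved in Section~\ref{sct:upper}, and the lower bounds in Section~\ref{sct:lower}. Section~\ref{sct:sphere} deals with Theorem~\ref{thm:sphere}.

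\section{Preliminaries}\label{sct:prelim}

We write $a\lesssim b$ when $a\le Cb$ for a constant $C$, and $a\asymp b$ when $a\lesssim b\lesssim a$. These constants are absolute, except in Section~\ref{sct:lower} where they may depend on $K$. For $k\ge0$, set
\[
c(k)=4^{-k}\binom{2k}{k},\qquad h(k)=2k\,c(k),\qquad g(k)=k\binom{2k}{k},
\]
and let $h(k)=0$ for $k<0$. The function $c$ is decreasing with $c(k)\asymp(k+1)^{-1/2}$, and $h$ is increasing with $h(k)\asymp\sqrt k$. Since $\sum_k c(k)z^k=(1-z)^{-1/2}$ and $\sum_k h(k)z^k=z(1-z)^{-3/2}$, we have
\begin{equation}\label{eq:sums}
\sum_{a=0}^{p-1}c(a)=h(p),\qquad \sum_{a+b=p-1}c(a)c(b)=1\qquad(p\ge1).
\end{equation}

\subsection{Formalism about gluings and peeling}

\paragraph{Regions.} Replace vertex $i$ by an oriented polygon with $2k_i$ labelled sides. A matching of half-edges becomes a way of gluing these sides in pairs. We keep the names $x$ and $y$ for the two corresponding polygons.

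The \emph{size} of a polygon is half its number of sides, and a \emph{region} $\br$ is a finite non-empty family of polygons of positive sizes. A \emph{gluing} of $\br$ is a matching of its sides which produces a sphere. We let $e(\br)$ be the sum of the sizes, and we define the \emph{volume} of $\br$ by
\[
v(\br)=2+\sum_{\text{polygons}}(\text{size}-1).
\]
By Euler's formula, every gluing has $e(\br)$ edges and $v(\br)$ vertices. We also allow the trivial region made of a single polygon of size $0$, which has volume $1$ and one gluing.

\paragraph{One peeling step.} We use the edge peeling of Budd \cite{Bu}. Take a uniform gluing of $\br$, a polygon $P$ of size $p$, and let $S$ be the family of the other polygons. Query a side of $P$. There are two cases.

\begin{itemize}
\item \emph{Merge.} Its partner belongs to some $Q\in S$, of size $k$. Erasing the common edge turns $P$ and $Q$ into one polygon of size $p+k-1$. The new region has the same volume.
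\item \emph{Split.} Its partner belongs to $P$. The common edge is then a bridge of the glued map, and erasing it leaves two planar maps. Accordingly, $P$ is replaced by two polygons of sizes $a$ and $b$ with $a+b=p-1$, and $S$ is shared between them. The volumes of the two new regions add up to $v(\br)$.
\end{itemize}

We call the new regions the \emph{children} of $\br$. The \emph{perimeter} of a child is the size of its polygon coming from $P$. Both operations are bijective. Hence, given the answer and the children, the gluings of the children are independent and uniform. We refer to this as the Markov property.

\paragraph{Explorations and holes.} An \emph{exploration from $x$} starts with the initial region and $P=x$, and afterwards only queries sides of polygons coming from $P$. Its current non-trivial regions are called \emph{holes}. They correspond to the faces of the revealed submap of $G$ which have pending half-edges. In a hole, the sides of $P$ are these half-edges, and $S$ consists of the undiscovered polygons lying in that face. An algorithm knows $P$ but does not know $S$. As all polygons of $S$ have size at least $2$, every hole satisfies
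\begin{equation}\label{eq:ev}
e(\br)\le 2v(\br).
\end{equation}

\subsection{Enumeration}

Tutte's formula for slicings \cite{Tu} states that a non-trivial region has
\begin{equation}\label{eq:tutte}
Z(\br)=\frac{(e(\br)-1)!}{v(\br)!}\prod_{\text{polygons}}g(\text{size})
\end{equation}
gluings. Let $S$ be a family of $s$ polygons of total size $\|S\|$, and let $\Pi(S)$ be the product of $g$ over their sizes. Writing $(m)_s=m(m-1)\cdots(m-s+1)$, set
\[
A(r,S)=r\,(r+\|S\|-1)_{s-1},\qquad B(r,S)=(r+\|S\|-1)_s ,
\]
with $A(r,\emptyset)=1$. In the next display, $p$ and $q$ stand for polygons of these sizes, and $v$ is the volume of the region under consideration. Formula \eqref{eq:tutte} gives
\begin{equation}\label{eq:AB}
\begin{aligned}
vZ(p,S)&=\tbinom{2p}{p}\Pi(S)A(p,S), & Z(p,q,S)&=\frac{g(p)g(q)}{p+q}\Pi(S)A(p+q,S),\\
v(v-1)Z(p,S)&=g(p)\Pi(S)B(p,S), & vZ(p,q,S)&=g(p)g(q)\Pi(S)B(p+q,S).
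\end{aligned}
\end{equation}
These identities remain true for $p=0$, if we set $Z=0$ when a polygon of size $0$ is not alone.

\begin{lem}\label{lem:conv}
For $a,b\ge0$, with $b\ge 1$ in the second identity,
\[
\sum_{T\subset S}A(a,T)A(b,S\setminus T)=A(a+b,S),\qquad
\sum_{T\subset S}A(a,T)B(b,S\setminus T)=B(a+b,S).
\]
\end{lem}

\begin{proof}
This is classical. Consider walks from $0$ in which each polygon of $S$, of size $k$, is used once as a step $k-1$, while all other steps are unlabelled and equal to $-1$. Then $B(r,S)$ counts the walks ending at $1-r$. By the cycle lemma, $A(r,S)$ counts the walks ending at their first visit to $-r$. Cut a walk at its first visit to $-a$.
\end{proof}

\section{One peeling step in a finite region}\label{sct:step}

In this section, $\br=(P,S)$ is any region with $e=e(\br)\ge2$. We write $v=v(\br)$, we denote by $k_Q$ the size of $Q\in S$, and we query a side of $P$, which has size $p$.

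We will weight regions in one of two ways. Each comes with an integer $q$ and a family $S_0$.
\begin{itemize}
\item \emph{With a target.} Fix $Y\in S$, let $q$ be its size and $S_0=S\setminus\{Y\}$. The weight $w$ of a region is its volume if $Y$ is one of its polygons, and $0$ otherwise. In particular, a merge with $Y$ leads to weight $0$.
\item \emph{Without a target.} Let $q=0$ and $S_0=S$. The weight of a region of volume $v$ is $w=v(v-1)$.
\end{itemize}
For a function $f$ on the positive integers, define
\[
\cL f=\frac1{w(\br)}\,\E\Bigl[\sum_{\br'\text{ child of }\br}w(\br')\,f(\text{perimeter of }\br')\Bigr]-f(p).
\]
Children of perimeter $0$ have weight $0$ and do not contribute.

\subsection{The mixture formula}

For $k\ge1$, define measures $\nu_k$ and $\nu_\infty$ on $\mathbb Z$ by
\[
\nu_k(k-1)=\frac1{2k\,c(k)},\qquad
\nu_k(-a-1)=\frac{c(a)}{2(a+1)}\,\frac{k-1}{a+k},\qquad
\nu_\infty(-a-1)=\frac{c(a)}{2(a+1)}\qquad(a\ge0),
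\]
with no other atoms. For $k\le\infty$, set
\[
L_kf(p)=\sum_j\nu_k(j)\frac{h(p+j)}{h(p)}f(p+j)-f(p).
\]
For $2\le k<\infty$, this is the generator of the perimeter process of the uniform infinite $2k$-angulation \cite{Bu}. We will not rely on this interpretation.

\begin{prop}\label{prop:mixture}
For both choices of the weight,
\[
\cL f=\sum_{Q\in S_0}\frac{k_Q}{e-1}\,L_{k_Q}f(p)+\frac{p+q-1}{e-1}\,L_\infty f(p).
\]
\end{prop}

Note that the coefficients add up to $1$. We prove this proposition together with some companion formulas. For $0\le a\le p-1$ and $b=p-1-a$, let $\E^{(a)}[\Phi]$ denote the expectation, on the event of a split, of the sum of $\Phi(\br_1,\br_2)$ over the orderings $(\br_1,\br_2)$ of the two children for which $\br_1$ has perimeter $a$. We write $v_i=v(\br_i)$.

\begin{lem}\label{lem:step}
Let $Q\in S$ have size $k$. The probability of a merge with $Q$ is equally shared between its $2k$ sides, and it equals
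\begin{equation}\label{eq:merge}
\frac{h(p+k-1)}{2(e-1)h(p)c(k)}\lesssim\frac1e\sqrt{\frac{k(p+k)}p}.
\end{equation}
Moreover,
\begin{align}
\E^{(a)}[v_1v_2]&=\frac{v(v-1)(p-1)}{p(e-1)}\,\frac{c(a)c(b)}{2c(p)},\label{eq:vv}\\
\E^{(a)}[\1_{Q\in\br_1}v_2]&\le\frac{v}{e-1}\,\frac{c(a)c(b)}{2c(p)},\label{eq:Qv}\\
\E^{(a)}[v_1w(\br_2)]&\le w(\br)\,\frac{c(a)h(b)}{2h(p)}.\label{eq:vw}
\end{align}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:step} and Proposition~\ref{prop:mixture}]
By \eqref{eq:tutte}, a given side of $Q$ is the answer with probability
\[
\frac{g(p+k-1)}{(e-1)g(p)g(k)},
\]
which gives \eqref{eq:merge}. In a split, $\br_1$ may lie on either end of the bridge, so
\[
\E^{(a)}[\Phi]=\frac{2}{Z(\br)}\sum_{T\subset S}Z(a,T)\,Z(b,S\setminus T)\,\Phi .
\]
Insert \eqref{eq:AB} and apply the first identity of Lemma~\ref{lem:conv}. The left-hand sides of \eqref{eq:vv} and \eqref{eq:Qv} become $v\,c(a)c(b)/(2c(p))$ multiplied respectively by
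\[
\frac{A(p-1,S)}{A(p,S)}=\frac{(p-1)(v-1)}{p(e-1)}
\qquad\text{and}\qquad
\frac a{a+k}\,\frac{A(p+k-1,S\setminus\{Q\})}{A(p,S)}=\frac a{a+k}\,\frac{p+k-1}{p(e-1)}.
\]
Since $a\le p-1$, the last quantity is at most $1/(e-1)$. This proves \eqref{eq:vv} and \eqref{eq:Qv}.

For the rest we may assume $b\ge1$, as otherwise $w(\br_2)=0=h(b)$. With $s=\#S_0$ and $Q\in S_0$, we have
\begin{equation}\label{eq:Bratio}
\frac{B(p+q-1,S_0)}{B(p+q,S_0)}=\frac{e-1-s}{e-1},\qquad
\frac{B(p+q+k_Q-1,S_0\setminus\{Q\})}{B(p+q,S_0)}=\frac1{e-1}.
\end{equation}
Also, $2\binom{2a}{a}g(b)/g(p)=c(a)h(b)/(2h(p))$. Hence \eqref{eq:AB} and the second identity of Lemma~\ref{lem:conv} yield
\[
\frac{\E^{(a)}[v_1w(\br_2)]}{w(\br)}=\frac{c(a)h(b)}{2h(p)}\,\frac{e-1-s}{e-1},\qquad
\frac{\E^{(a)}[\1_{Q\in\br_1}w(\br_2)]}{w(\br)}=\frac{c(a)h(b)}{2h(p)}\,\frac{a}{(a+k_Q)(e-1)}.
\]
The first of these implies \eqref{eq:vw}. We combine the two by means of Euler's formula in $\br_1$, which reads
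\[
a+1=v_1-\sum_{Q\in S_0}(k_Q-1)\1_{Q\in\br_1}\qquad\text{whenever }w(\br_2)>0 .
\]
As $e-1-s=p+q-1+\sum_{Q\in S_0}(k_Q-1)$, we obtain
\[
\frac{\E^{(a)}[w(\br_2)]}{w(\br)}
=\frac{h(b)}{h(p)}\,\frac{c(a)}{2(a+1)}\,\frac1{e-1}\Bigl(p+q-1+\sum_{Q\in S_0}\frac{k_Q(k_Q-1)}{a+k_Q}\Bigr).
\]
These are the terms with negative jumps in Proposition~\ref{prop:mixture}. The remaining terms are given by \eqref{eq:merge}, since a merge with $Q\in S_0$ preserves the weight.
\end{proof}

\subsection{Test functions}

We need four test functions, namely the constant $1$ and
\[
\chi(p)=\frac1{2p-1},\qquad \psi(p)=\frac1{h(p)},\qquad \varphi(p)=\frac{(2p+1)(2p+3)}{15}.
\]
Note that $p^2/4\le\varphi(p)\le p^2$.

\begin{lem}\label{lem:test}
We have $L_1=0$. For $p\ge1$ and $2\le k\le\infty$,
\[
L_k\chi(p)\le0\qquad\text{and}\qquad -L_k\psi(p)\gtrsim p^{-2}.
\]
For $k<\infty$, we have $L_k1=0$ and $L_k\varphi(p)\le k(p+k)/h(p)$. Finally, $L_\infty1(p)=-1/h(p)$ and $L_\infty\varphi(p)\le0$.
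\end{lem}

\begin{proof}
The first claim holds because $\nu_1$ is the unit mass at $0$. For $z\in(0,1)$, let $\widehat\nu_k(z)=\sum_j\nu_k(j)z^{-j}$. Then $\widehat\nu_\infty(z)=1-\sqrt{1-z}$. For $2\le k<\infty$, we use
\[
\frac{k-1}{(a+1)(a+k)}=\frac1{a+1}-\frac1{a+k}
\qquad\text{and}\qquad
\int_0^1\frac{u^{k-1}}{\sqrt{1-u}}\,du=\frac1{k\,c(k)},
\]
and then integrate by parts, to get
\[
\widehat\nu_k(z)-1=-\sqrt{1-z}+\frac{z^{1-k}}2\int_z^1\frac{u^{k-1}}{\sqrt{1-u}}\,du
=(k-1)z^{1-k}\int_z^1u^{k-2}\sqrt{1-u}\,du .
\]
Substitute $u=1-s(1-z)$. If $J_s$ is binomial with parameters $k-2$ and $1-s$, this becomes
\begin{equation}\label{eq:symbol}
\widehat\nu_k(z)-1=(k-1)\,\frac{(1-z)^{3/2}}z\int_0^1\E[z^{-J_s}]\sqrt s\,ds .
\end{equation}
Letting $z\to1$ shows that each $\nu_k$ is a probability measure. Therefore
\[
-L_k\psi(p)=\frac{\nu_k((-\infty,-p])}{h(p)}\ge\frac{\nu_2((-\infty,-p])}{h(p)}\gtrsim p^{-2},
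\]
where we used that $\nu_k(-a-1)$ increases with $k$.

Now let $u_\gamma(j)$ be the coefficient of $z^j$ in $(1-z)^{-\gamma}$, and let $f_\gamma(p)=u_{\gamma+3/2}(p-1)/h(p)$. One checks that $f_{-1}=\chi$, $f_0=1$ and $f_2=\varphi$. By definition, $h(p)L_kf_\gamma(p)$ is the coefficient of $z^p$ in $(\widehat\nu_k(z)-1)\,z(1-z)^{-\gamma-3/2}$. Thus \eqref{eq:symbol} and the value of $\widehat\nu_\infty$ give
\[
L_kf_\gamma(p)=\frac{k-1}{h(p)}\int_0^1\E[u_\gamma(p+J_s)]\sqrt s\,ds,\qquad
L_\infty f_\gamma(p)=-\frac{u_{\gamma+1}(p-1)}{h(p)} .
\]
For $j\ge1$ we have $u_{-1}(j)\le0$, $u_0(j)=0$ and $u_2(j)=j+1$. Moreover $u_0$ and $u_3$ are non-negative and $u_1=1$. The remaining claims follow.
\end{proof}

\section{Metric nets and shortest paths}\label{sct:upper}

In this section we use the weight with target $y$. It has the following interpretation. Put a token in the hole containing $y$, and at each split move it to one of the children, with probability proportional to the volume. The successive holes $H_0,\dots,H_{\sigma-1}$ which contain both the token and the undiscovered polygon $y$ form the \emph{spine}. Let $p_j$ be the perimeter of $H_j$. On $\{j<\sigma\}$, the conditional expectation of $f(p_{j+1})\1_{j+1<\sigma}$ given the past is then $f(p_j)+\cL f$, with $\cL$ computed in $H_j$.

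\subsection{Expected size of the net (upper bound in Theorem~\ref{thm:net})}

As in the infinite setting (see Benjamini \& Curien \cite{BC}), the rule used to choose the side plays no role in the estimates.

\begin{lem}\label{lem:spine}
For any initial hole $H_0$ containing $y$ and any rule, $\E[\sigma]\lesssim e(H_0)^{3/4}$.
\end{lem}

\begin{proof}
All polygons of $S_0$ have size at least $2$. Proposition~\ref{prop:mixture} and Lemma~\ref{lem:test} therefore give $-\cL\psi\gtrsim p^{-2}$. Apply this to the non-negative supermartingale $\psi(p_j)\1_{j<\sigma}$, started at the first visit to $[m,2m)$. It starts below $\psi(m)\lesssim m^{-1/2}$, and each visit decreases its mean by at least a constant times $m^{-2}$. Hence
\begin{equation}\label{eq:occupation}
\E\bigl[\#\{j<\sigma:\ m\le p_j<2m\}\bigr]\lesssim m^{3/2}.
\end{equation}
Write $e_0=e(H_0)$. Summing over dyadic $m$, the steps with $p_j\le\sqrt{e_0}$ contribute $O(e_0^{3/4})$. At any other step, the spine ends with probability
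\[
-\cL1=\frac{p_j+q-1}{(e(H_j)-1)\,h(p_j)}\gtrsim e_0^{-3/4},
\]
so these steps also contribute $O(e_0^{3/4})$.
\end{proof}

\begin{prop}\label{prop:guided}
An exploration from $x$ which always queries in the hole containing $y$ discovers $y$ after $O(N^{3/4})$ steps on average, whatever the rule.
\end{prop}

\begin{proof}
The volume of the hole containing $y$ is non-increasing. Consider the first time it belongs to $(m/2,m]$, if there is one, and start a token at that time. Given the exploration, the token is still in the hole of $y$ with probability at least $1/2$, as long as the volume exceeds $m/2$. By Lemma~\ref{lem:spine} and \eqref{eq:ev}, the expected number of steps made with a volume in $(m/2,m]$ is thus $O(m^{3/4})$. Sum over dyadic $m\le 4N$.
\end{proof}

This proves the first part of Theorem~\ref{thm:net}.

\subsection{Finding the target without guidance (Theorem~\ref{thm:paths} (i))}

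The \emph{greedy exploration} from $x$ always picks a hole of maximal perimeter, with a fixed rule for ties, and queries its side with the smallest label. We show that it wastes only a constant factor off the spine. The first step is to bound the time spent in a wrong hole.

\begin{lem}\label{lem:wrong}
Let $m\ge1$. Start from a hole of volume $v_0$, and peel it and its descendants, discarding every region of perimeter less than $m$ as soon as it appears. The expected number of steps is $O(v_0/\sqrt m)$.
\end{lem}

\begin{proof}
For $m=1$, this follows from \eqref{eq:ev}. Let $m\ge2$, and consider a step in a hole of perimeter $p\ge m$. Since $v_1\le v-1$, formula \eqref{eq:vv} shows that the expected volume discarded at this step is at least
\[
\sum_{b=0}^{m-1}\frac{\E^{(p-1-b)}[v_1v_2]}{v-1}
\ge\frac{v(p-1)}{2p(e-1)}\sum_{b=0}^{m-1}c(b)\ge\frac{h(m)}8 ,
\]
where we used \eqref{eq:sums} and \eqref{eq:ev}. The total discarded volume is at most $v_0$.
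\end{proof}

\begin{prop}\label{prop:greedy}
Let $V_t$ be the volume of the hole containing $y$ after $t$ steps of the greedy exploration from $x$, with $V_t=0$ once $y$ is discovered. Then
\[
\sum_{t\ge0}\E[V_t/V_0]\lesssim N^{3/4}.
\]
\end{prop}

\begin{proof}
The side queried in a hole depends only on that hole. So the genealogical tree of all holes does not depend on the order in which they are treated, and neither does the spine. Let $\tau$ be the step at which the greedy exploration peels $H_{\sigma-1}$. Then $\P(\tau>t)=\E[V_t/V_0]$, and we must bound $\E[\tau]$.

For $1\le j<\sigma$, let $D_j$ be the sibling of $H_j$. If $H_j$ comes from a merge, there is no sibling and we set $v(D_j)=0$. Let
\[
m_j=\min_{j\le i<\sigma}p_i .
\]
Every step up to $\tau$ is made either on the spine, or in some $D_j$ or one of its descendants. In the second case, some $H_i$ with $i\ge j$ is waiting, so the chosen hole has perimeter at least $m_j$. Given the spine and the regions $D_j$, the gluings of these regions are uniform by the Markov property. Lemma~\ref{lem:wrong} thus gives
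\begin{equation}\label{eq:tau}
\E[\tau]\lesssim\E[\sigma]+\E\Bigl[\sum_{1\le j<\sigma}v(D_j)\,m_j^{-1/2}\Bigr].
\end{equation}

Proposition~\ref{prop:mixture} and Lemma~\ref{lem:test} show that $\chi(p_i)\1_{i<\sigma}$ is a supermartingale. Given the past up to $(H_j,D_j)$, optional stopping bounds the probability of $\{m_j\le m\}$ by
\[
\frac{2m-1}{2p_j-1}\le \frac m{p_j}\qquad(1\le m\le p_j).
\]
The conditional expectation of $m_j^{-1/2}$ is therefore at most $2p_j^{-1/2}$. Next, given the past up to $H_{j-1}$ and writing $p=p_{j-1}$, formulas \eqref{eq:vw} and \eqref{eq:sums} bound the conditional expectation of $v(D_j)p_j^{-1/2}\1_{j<\sigma}$ by
\[
\sum_{b=1}^{p-1}\frac{c(p-1-b)\,h(b)}{2h(p)\sqrt b}\lesssim\frac1{h(p)}\sum_{a=0}^{p-1}c(a)=1 .
\]
Hence \eqref{eq:tau} yields $\E[\tau]\lesssim\E[\sigma]$, and Lemma~\ref{lem:spine} concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths} (i)]
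\emph{First phase.} Run the greedy explorations from $x$ and from $y$, each ignoring the answers obtained by the other. Stop when some polygon has been discovered by both. The revealed edges then contain a path $\gamma$ from $x$ to $y$.

Suppose that this has not happened after $t$ steps of each. Let $H$ be the hole of the first exploration containing $y$, and let $H'$ be the hole of the second containing $x$. The polygons discovered from $y$ form a connected subset of $G$ avoiding those discovered from $x$, so they all lie in $H$. The original polygons which are not in $H$ also form a connected set. This set contains $x$ and avoids the polygons discovered from $y$, so it lies in $H'$. Every original polygon thus belongs to $H$ or to $H'$. By the definition of the volume,
\[
v(H)+v(H')\ge V_0 .
\]
With $V'_t$ defined as $V_t$ after exchanging $x$ and $y$, the probability of this situation is at most $\E[V_t+V'_t]/V_0$. By Proposition~\ref{prop:greedy}, the first phase makes $O(N^{3/4})$ queries on average.

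\emph{Second phase.} Start a new exploration from $x$. As long as $y$ is undiscovered, consider the last polygon of $\gamma$ which this exploration has discovered. The side through which $\gamma$ leaves it is still pending, and the rest of $\gamma$ is undiscovered. This side therefore belongs to the hole containing $y$, which is thus known to the algorithm.

Give $x$ the label $0$. At each step, query a pending side of the hole of $y$ whose original polygon has the smallest label, say $r$. If a new polygon $z$ is discovered, give it the label $r+1$. We claim that labels are distances to $x$ in $G$. Indeed, a path from $x$ to $z$ must enter the undiscovered part of the hole through one of its pending sides. By induction, that side belongs to a polygon at distance at least $r$ from $x$.

This exploration therefore constructs $\cN(x,y)$, and tracing the discoveries back from $y$ gives a shortest path. By Proposition~\ref{prop:guided}, it makes $O(N^{3/4})$ queries on average.
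\end{proof}

\section{Lower bounds for arbitrary algorithms}\label{sct:lower}

We now work under Assumption~\ref{assum:K}, and we use the weight without a target. By conditioning on its randomness, we may take the algorithm to be deterministic. By enlarging $C_K$, we may assume that $N\ge8^4$. We fix $\varepsilon\in(0,1]$ and set $t=\lfloor\varepsilon N^{3/4}\rfloor$.

\subsection{The main region}

We give the algorithm additional information. A \emph{main region} is maintained, starting with the initial one. Whenever it splits, a child of largest volume becomes the main region. The other child is \emph{discarded}, and its polygons and its whole gluing are revealed. Queries whose answer is already known change nothing, and we ignore them. Let $\cF_j$ be the information available after $j$ queries. Given $\cF_j$, the gluing of the main region is uniform.

Each polygon of the main region represents a set of original polygons, which we call its \emph{cluster}. A merge unites two clusters. A split adds the clusters of the discarded polygons to that of the queried polygon. Every revealed edge lies within a cluster.

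Let $v_j$, $e_j$ and $w_j=v_j(v_j-1)$ refer to the main region after $j$ queries, and let $\Sigma_j$ be the sum of $\varphi$ over the sizes of its polygons. We have $N/2+2\le v_0\le N$ and $\Sigma_0\le KN$. Define
\[
\zeta=\inf\bigl\{j:\ v_j<\tfrac34v_0\ \text{ or }\ \Sigma_j>\varepsilon^{-1/3}KN\bigr\}.
\]
For $j<\zeta$, we have $e_j-1\ge v_j-2\ge N/4$, and all sizes are at most
\[
\rho=2\varepsilon^{-1/6}\sqrt{KN}.
\]
One step at most halves the volume, so $w_j\gtrsim w_0$ for all $j\le\zeta$.

\begin{lem}\label{lem:control}
We have
\[
\E[v_0-v_{t\wedge\zeta}]\lesssim\varepsilon^{11/12}N,\qquad
\E\Bigl[\frac{w_{t\wedge\zeta}}{w_0}\Sigma_{t\wedge\zeta}\Bigr]-\Sigma_0\lesssim\varepsilon^{7/12}N,\qquad
\P(\zeta\le t)\lesssim\varepsilon^{1/3}.
\]
\end{lem}

\begin{proof}
Consider the query following a time $j<\zeta$, made on a polygon of size $p\le\rho$. In a split into volumes $v'$ and $v''$, the smaller one is at most $2v'v''/v_j$. Summing \eqref{eq:vv} over $a$ and using \eqref{eq:sums}, the expected loss of volume is $O(1/c(p))=O(\sqrt\rho)$. As $t\sqrt\rho\lesssim\varepsilon^{11/12}N$, this proves the first bound.

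For the second one, let $\pi_Q$ be the probability \eqref{eq:merge} of a merge with $Q$. In a child of perimeter $p'$, the sum of $\varphi$ over the polygons is at most $\Sigma_j-\varphi(p)+\varphi(p')$, and $\varphi(k_Q)$ may be subtracted after a merge with $Q$. We bound the contribution of the new main region by the sum over all children. Using $\cL1\le0$ and $L_\infty\varphi\le0$, we find
\[
\frac{\E[w_{j+1}\Sigma_{j+1}\mid\cF_j]}{w_j}-\Sigma_j
\le\sum_{Q\in S}\Bigl(\frac{k_Q}{e_j-1}L_{k_Q}\varphi(p)-\pi_Q\,\varphi(k_Q)\Bigr).
\]
We claim that the term of a polygon of size $k$ is at most a constant times $k^2\sqrt p/N$. For $k\le p$, this is Lemma~\ref{lem:test}. For $k>p$, recall that $L_k1=0$ and that $\varphi$ is increasing. The negative jumps thus contribute negatively to $L_k\varphi(p)$, and by \eqref{eq:merge} the term is at most
\[
\pi_Q\bigl(\varphi(p+k-1)-\varphi(p)-\varphi(k)\bigr)\lesssim\frac{k}{N\sqrt p}\,pk .
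\]
This proves the claim. The whole sum is therefore at most a constant times $\sqrt\rho\,\Sigma_j/N\lesssim\varepsilon^{-1/3}\sqrt\rho$. Summing over $j<t\wedge\zeta$ gives the second bound.

The third bound follows from the first two by Markov's inequality, since $w_{t\wedge\zeta}\gtrsim w_0$.
\end{proof}

\subsection{The clusters of the endpoints (Theorems~\ref{thm:net} and~\ref{thm:paths} (ii))}

\begin{prop}\label{prop:clusters}
For any strategy adapted to $(\cF_j)$, the probability that $x$ and $y$ belong to the same cluster after $t$ queries is $O(\varepsilon^{1/3})$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:control}, we may stop at $\zeta$. Let $X$ and $Y$ be the polygons whose clusters contain $x$ and $y$. For these clusters to unite, either one of $X$ and $Y$ is discarded at a query made on another polygon, or $X$ and $Y$ merge with each other. We also stop at the first event of one of these two kinds.

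The main region keeps at least half of the volume at a split. By \eqref{eq:Qv} and \eqref{eq:sums}, a given polygon is thus discarded with probability $O(\sqrt\rho/N)$ at each query. The first kind of event has total probability $O(\varepsilon^{11/12})$.

For the second kind, let $p_j$ be the size of $X$. Consider the process $w_j\psi(p_j)$, set to $0$ from the stopping time onwards. A query on another polygon cannot increase it, since $w_j$ is non-increasing and a merge cannot decrease the size of $X$. Now consider a query on $X$. Each query creates at most one polygon of size $1$ in the main region, so there are at most $t\le N/8\le(e_j-1)/2$ of them. The operators $L_k$ with $2\le k\le\infty$ therefore have total coefficient at least $1/2$ in Proposition~\ref{prop:mixture}. By Lemma~\ref{lem:test}, the conditional mean of the process decreases by at least a constant times $w_0p_j^{-2}$.

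Arguing as for \eqref{eq:occupation}, the expected number of queries made on $X$ while $m\le p_j<2m$ is $O(\min(m^{3/2},t))$. By \eqref{eq:merge}, each of them is a merge with $Y$ with probability $O(\rho/(N\sqrt m))$. The total probability of such a merge is thus at most a constant times
\[
\frac\rho N\sum_{m\text{ dyadic}}\frac{\min(m^{3/2},t)}{\sqrt m}\lesssim\frac{\rho\,t^{2/3}}N\lesssim\varepsilon^{1/2}.
\]
The queries made on $Y$ are treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths} (ii)]
By Lemma~\ref{lem:control} and Proposition~\ref{prop:clusters}, outside an event of probability $O(\varepsilon^{1/3})$, the algorithm ends before $\zeta$ with $x$ and $y$ in different clusters. A correct output must then contain a pair of sides belonging to two different polygons of the main region. By Lemma~\ref{lem:step}, the first such pair in the output is really matched with conditional probability $O(1/N)$.
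\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:net}]
As long as $x$ and $y$ are in different clusters, the hole containing $y$ in the construction of $\cN(x,y)$ is the main region. Until then, this construction is a strategy adapted to $(\cF_j)$. The two clusters have united by the time it ends, so Proposition~\ref{prop:clusters} gives the lower bound.
\end{proof}

\section{Queries and the scaling limit}\label{sct:sphere}

From now on the initial polygons are $n$ squares, so that $N=2n$ and their gluing is $Q_n$. We use the following theorem of Marzouk \cite{Ma}, which extends \cite{LG13,Mi} to prescribed degrees.

\begin{theorem}[\cite{Ma}]\label{thm:marzouk}
For each $n$, let $M_n$ be a uniform bipartite planar map with prescribed face degrees $(2d_{n,i})_i$, and let $s_n^2=\sum_id_{n,i}(d_{n,i}-1)$. Assume that $\max_id_{n,i}=o(s_n)$. Equip the vertex set of $M_n$ with the uniform probability measure and with the graph distance multiplied by $(s_n^2/2)^{-1/4}$. This space converges in distribution to $\cS$ with its volume measure, for the Gromov--Hausdorff--Prokhorov topology.
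\end{theorem}

The volume measure of $\cS$ has full support. Consequently, in this setting, $j$ independent uniform vertices form a $\delta$-net of the rescaled map with probability tending to $1$, when $n\to\infty$ and then $j\to\infty$.

\subsection{Reconstructing the limit (Theorem~\ref{thm:sphere} (i))}

Distances are now measured along the sides of the squares, so we need a different rule. Fix a corner $o$ of the square $x$, and explore from $x$, always in the hole of $y$. Let $D$ be the surface formed by the discovered squares and the revealed gluings. Its boundary components are disjoint cycles, one for each hole. Label the vertices of $D$ by their graph distance to $o$ in $D$. Let $\partial$ be the boundary of the hole of $y$, and let $r$ be the smallest label on $\partial$. The rule is to query a side of $\partial$ with an endpoint labelled $r$.

\begin{lem}\label{lem:primal}
At the query which discovers $y$, the number $r$ is the distance in $Q_n$ from $o$ to the nearest corner of $y$.
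\end{lem}

\begin{proof}
Let $\overline D$ be $D$ with all holes other than that of $y$ filled in as in $Q_n$. We prove by induction that the labels on $\partial$ are at most $r+2$ and equal the distances to $o$ in $\overline D$. This holds for the first square. Since $Q_n$ is bipartite, the queried side has labels $r$ and $r+1$. Gluing a new square along it creates no shortcut, and adds two vertices with labels $r+1$ and $r+2$.

Consider now a split, and a vertex $z$ of the new boundary $\partial$. Its label is at most $r+2$, where $r$ is the value before the split. Take a shortest path from $o$ to $z$ in the new $\overline D$. Until its first visit to the old boundary, it is a path of the old $\overline D$, so its length is at least $r$.

If the length is $r+1$ or $r+2$, it equals the label of $z$ by parity. If it is $r$, then $z$ coincides in the new $\overline D$ with an old boundary vertex of label $r$. Filling the other new hole only identifies vertices on the boundary of that hole, which is disjoint from $\partial$. So this coincidence already holds in the new $D$, and $z$ has label $r$. In all cases the new minimum is at least $r$, which completes the induction.

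Finally, a path of $Q_n$ from $o$ to a corner of the undiscovered square $y$ begins with a path of $\overline D$ from $o$ to $\partial$. Its length is thus at least $r$. Conversely, the last query glues $y$ to a vertex labelled $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere} (i)]
Choose a corner in each of the squares $1,\dots,j$. For each pair of these squares, run the first phase of the algorithm of Theorem~\ref{thm:paths}. Then use the resulting path to guide the exploration of Lemma~\ref{lem:primal}. By Propositions~\ref{prop:guided} and~\ref{prop:greedy}, this takes $O(j^2n^{3/4})$ queries on average. It gives all distances between the $j$ corners up to an additive error $2$. We output any finite metric space indexed by these corners, possibly with repetitions, which is compatible with these estimates.

Given the unlabelled map, the $j$ squares are distinct uniform faces. A set of $m$ vertices is incident to at least $m/4$ faces. By Theorem~\ref{thm:marzouk} and the full support of the volume measure, we can thus choose $j=j(\delta)$ so that, for large $n$, the corners form a $\delta n^{1/4}/2$-net of $Q_n$ with probability at least $1-\delta/2$. It remains to interrupt the algorithm after $C_\delta n^{3/4}$ queries. By Markov's inequality, this happens with probability at most $\delta/2$ if $C_\delta$ is large.
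\end{proof}

\subsection{Below the threshold (Theorem~\ref{thm:sphere} (ii))}

The idea is that the main region, whose conditional law is known, has the same scaling limit as the whole map.

\begin{proof}[Proof of Theorem~\ref{thm:sphere} (ii)]
We use Section~\ref{sct:lower} with $\varepsilon=\varepsilon_n\to0$. Let $M_n$ be the map obtained by gluing the main region after $t$ queries. It is a subgraph of $Q_n$, since it was obtained by erasing edges and discarding components. Given $\cF_t$, it is uniform with prescribed face degrees.

We first check the assumption of Theorem~\ref{thm:marzouk}. By Lemma~\ref{lem:control}, $\P(\zeta\le t)\to0$ and $v_t/v_0\to1$ in probability. Call a polygon of the main region \emph{fresh} if it is an untouched original square. A query touches at most two fresh squares, apart from those that it discards. Moreover, the number of squares in a discarded region is at most its volume. Hence the number of fresh squares at time $t\wedge\zeta$ is $n-o(n)$ in probability.

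By bounded convergence, the fresh squares alone contribute $\Sigma_0-o(n)$ to $\E[w_{t\wedge\zeta}\Sigma_{t\wedge\zeta}/w_0]$. By Lemma~\ref{lem:control}, the other polygons contribute $o(n)$. The sum of their squared sizes is thus $o(n)$ in probability. It follows that $s_n^2/(2n)\to1$ and that the largest size is $o(\sqrt n)$, both in probability. By Theorem~\ref{thm:marzouk}, the conditional law of $n^{-1/4}M_n$ given $\cF_t$ converges in probability to the law of $\cS$, for the Gromov--Hausdorff--Prokhorov topology.

It remains to compare $M_n$ with $Q_n$. Let $U_1,U_2,\dots$ be independent uniform vertices of $M_n$. As $v_t/v_0\to1$, any fixed number of them can be coupled to coincide, with high probability, with independent uniform vertices of $Q_n$. Thus the two variables
\[
d_n=n^{-1/4}d_{Q_n}(U_1,U_2)\qquad\text{and}\qquad d'_n=n^{-1/4}d_{M_n}(U_1,U_2)
\]
have the same limit in distribution. Since $M_n$ is a subgraph of $Q_n$, we also have $d_n\le d'_n$. Then $\arctan d'_n-\arctan d_n$ is non-negative and its mean tends to $0$. By tightness, $d'_n-d_n\to0$ in probability.

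For $j$ large, $U_1,\dots,U_j$ form a $\delta$-net of both rescaled spaces with probability close to $1$, and their mutual distances in the two spaces differ by $o(1)$. Therefore $n^{-1/4}d_{GH}(M_n,Q_n)\to0$ in probability. For every bounded Lipschitz function $F$ on the Gromov--Hausdorff space, we conclude that
\[
\E\bigl[F(n^{-1/4}Q_n)\mid\cF_t\bigr]\longrightarrow\E[F(\cS)]\qquad\text{in }L^1 .
\]
This holds for every sequence of deterministic algorithms with the given budget, hence uniformly over them, and so also for randomized ones. Since $\mathcal A_n$ is $\cF_t$-measurable, the theorem follows.
\end{proof}

\end{document}
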